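\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\NL}{\mathrm{NL}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\real}{Re}

\title{Well-posedness for the KdV hierarchy without commuting flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Klaus, Koch and Liu that every equation of the KdV hierarchy is well-posed in $H^{-1}(\R)$, including the uniqueness of weak solutions with $L^2$ data. The proof has three parts.
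\begin{enumerate}
\item The Miura map with a large parameter is inverted by a contraction.
\item One Kato smoothing inequality makes sequences of smooth solutions precompact.
\item Two solutions with the same data determine an entire function of finite order, which vanishes by the Phragm\'en--Lindel\"of principle. This gives uniqueness.
\end{enumerate}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Korteweg--de Vries equation $u_t=-u_{xxx}+6uu_x$ is the case $N=1$ of the KdV hierarchy
\begin{equation}\label{eq:kdv}
u_t=\partial_xR_N(u),\qquad R_N=\frac{\delta H_N}{\delta u}.
\end{equation}
Here $H_0=\frac12\int u^2$, $H_1=\frac12\int (u_x^2+2u^3),\dots$ are the polynomial energies, normalized by the recursion \eqref{eq:lenard}. We consider real solutions on the line.

For $N=1$, Bourgain \cite{Bo} proved global well-posedness in $L^2$, and Zhou \cite{Zhou} proved that weak solutions are unique there. Buckmaster and Koch \cite{BK} combined the Miura map with Kato's local smoothing \cite{Kato} to construct solutions with data in $H^{-1}$. Well-posedness in $H^{-1}$ is due to Kappeler and Topalov \cite{KT} on the circle. On the line it is due to Killip and Visan \cite{KV}, who introduced the method of commuting flows. By Molinet \cite{Mo} the exponent cannot be lowered.

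For the higher equations, Saut \cite{Saut} constructed global solutions with regular data, and Kenig and Pilod \cite{KP} proved well-posedness at high regularity. The space $H^{-1}(\R)$ was reached by Bringmann, Killip and Visan \cite{BKV} for $N=2$, and by Klaus, Koch and Liu \cite{KKL} for all $N$.

We reprove the main theorem of \cite{KKL}. A \emph{weak solution} is a distributional solution $u\in L^\infty(\R;H^{-1})$ of \eqref{eq:kdv} with $u^{(N-1)}\in L^2_\loc(\R^2)$. The meaning of the nonlinearity is recalled in Subsection \ref{sub:calculus}. We write $K_y=(y-1,y+1)$, and $C(\R;H^{-1})$ carries the topology of uniform convergence on compact time intervals.

\begin{theorem}[{\cite[Theorem 1.1]{KKL}}]\label{th:main}
Let $N\ge1$.
\begin{enumerate}
\item For each $u_0\in L^2(\R)$ there is exactly one weak solution of \eqref{eq:kdv} with $u(0)=u_0$ such that
\begin{gather}
u\in L^\infty(\R;L^2),\qquad u^{(N-1)}\in L^2_\loc(\R^2),\label{eq:reg}\\
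\lim_{y\to\pm\infty}\|u^{(N-1)}\|_{L^2((t_0,t_0+1)\times K_y)}=0\quad\text{for all }t_0\in\R.\label{eq:decay}
\end{gather}
\item Every weak solution with \eqref{eq:reg} and \eqref{eq:decay} lies in $C(\R;L^2)$. With $u_0=u(0)$ and for all $\kappa\ge\kappa_0(\|u_0\|_{H^{-1}})$ it obeys
\begin{equation}\label{eq:kato}
\begin{split}
\sup_t\|u(t)\|_{H^{-1}}&+\sup_{x_0}\|\sech(x-\kappa^{2N}t-x_0)u^{(N-1)}\|_{L^2(\R^2)}\\
&\le c(\|u_0\|_{H^{-1}})\|u_0\|_{H^{-1}}.
\end{split}
\end{equation}
\item The map $u_0\mapsto u$ extends continuously to a map $H^{-1}\to C(\R;H^{-1})$. Its values are weak solutions satisfying \eqref{eq:decay} and \eqref{eq:kato}.
\end{enumerate}
\end{theorem}

The proof in \cite{KKL} approximates the $N$th flow by commuting flows generated by the transmission coefficient. This requires expansions of Fredholm determinants with weighted remainder estimates, smoothing estimates for the difference flows, and a proof that weak solutions commute with the approximating flows. None of this is needed here, nor is the global theory of the Miura map. We prove uniqueness directly from the Lax pair, and continuity in the data follows from uniqueness and compactness. Our only tools are the classical algebra of the hierarchy, the Gagliardo--Nirenberg inequalities and standard analysis. We do not treat the periodic results of \cite{KKL}.

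Several ideas are borrowed. The Gardner transform goes back to \cite{MGK}. From \cite{KKL} we take the plan of working with the Gardner equation and its energy-flux identity, and of passing between the two equations by regularization. Equicontinuity and tightness are obtained by sending the spectral parameter to infinity, as in \cite{KV,BKV,KKL}. The determinant in our uniqueness proof is modelled on Bennewitz's proof of the local Borg--Marchenko theorem \cite{Be}. The closest earlier argument we know is due to Zhang \cite[Lemma 12]{Zhang}. For classical solutions of the defocusing NLS hierarchy with bounded derivatives, he proves uniqueness by applying the Phragm\'en--Lindel\"of principle to the quotient of two time transfer matrices. Other uniqueness proofs use the evolution of Weyl functions for reflectionless data \cite{LY}, or a Gronwall estimate for Green's functions of bounded KdV solutions \cite{CKV}. Ouyang's recent uniqueness theorem for Green solutions in $H^{-1}$ \cite{Ou} relies on \cite{KKL}.

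At our regularity the coefficients in the time part of the Lax pair are distributions in $x$, so there is no transfer matrix at a fixed point $x$. Two observations overcome this.
\begin{enumerate}
\item On a short interval a Jost solution is determined by two averages. These solve a linear ODE in time whose coefficients are integrable by Kato smoothing. Scaling turns this into an entire function of order at most $2N+1$.
\item The energy-flux identity expresses the time evolution of the Jost solutions through the Miura map at the initial and final times. Their large-parameter asymptotics can be read off without any expansion.
\end{enumerate}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Here we reduce the theorem to three propositions, which are proved in the later sections. Primes and $\partial$ denote $x$-derivatives. Norms without subscript are $L^2(\R)$ norms, and $\|u\|_{H^{-1}}=\|(\partial+1)^{-1}u\|$. Integrals also denote distributional pairings. Constants may depend on $N$ throughout.

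An equation $f_t=g$ means that for each $\varphi\in C_c^\infty(\R)$ the function $t\mapsto\int\varphi f(t)$ is locally absolutely continuous with derivative $\int\varphi g$. After a change on a null set of times, a weak solution is weakly continuous and solves \eqref{eq:kdv} in this sense. We always use this representative.

\subsection{The Miura map and the Gardner equation}
For $\tau\in\C$ with $|\real\tau|\ge1$ put
\[
\|u\|_\tau=\|(\partial+2\tau)^{-1}u\|,\qquad
\U_\tau=\{u\in H^{-1}:\|u\|_\tau<\tfrac14|\real\tau|^{1/2}\}.
\]
For real $\tau$ we have $\|u\|_\tau\le\|u\|_{H^{-1}}\le2|\tau|\|u\|_\tau$, so a bounded subset of $H^{-1}$ lies in $\U_\tau$ once $|\tau|$ is large. By Lemma \ref{lem:miura}, for $u\in\U_\tau$ the equation
\begin{equation}\label{eq:miura}
w'+2\tau w+w^2=u
\end{equation}
has a unique small solution $w=w_\tau[u]\in L^2$. Both signs of $\real\tau$ will be used.

With $R_{-1}=\frac12$ define
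\begin{equation}\label{eq:AFJ}
\begin{aligned}
A&=2\sum_{n=-1}^{N-1}(-4\tau^2)^{N-1-n}R_n(u),&\qquad \gamma&=\tau(-4\tau^2)^N,\\
F&=(\tau+w)A-\tfrac12A'-\gamma,& J&=R_N(u)-F'-2\tau F.
\end{aligned}
\end{equation}
Through \eqref{eq:miura} we regard $F$ and $J$ as differential polynomials in $w$. The $N$th Gardner equation and its energy-flux identity are
\begin{align}
w_t&=\partial F(w),\label{eq:gardner}\\
(w^2)_t&=\partial J(w).\label{eq:flux}
\end{align}

\begin{definition}
A \emph{Gardner solution} is a bounded, weakly continuous map $u:\R\to H^{-1}$ such that $u^{(N-1)}\in L^2_\loc(\R^2)$, condition \eqref{eq:decay} holds, and $w_\tau[u(t)]$ solves \eqref{eq:gardner} for all real $\tau$ with $|\tau|$ sufficiently large.
\end{definition}

\subsection{Equivalence, compactness and uniqueness}
A \emph{smooth solution} is a solution of \eqref{eq:kdv} that lies in $C^1(\R;H^n)$ for all $n$.

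\begin{proposition}\label{prop:equiv}
\textup{(a)} Every Gardner solution is a weak solution of \eqref{eq:kdv}, and $w_\tau[u]$ satisfies \eqref{eq:flux} for real $\tau$ with $|\tau|$ large.

\textup{(b)} Every weak solution with \eqref{eq:reg} and \eqref{eq:decay} is a Gardner solution.
\end{proposition}

\begin{proposition}\label{prop:compact}
Every element of $H^\infty$ is the initial value of a smooth solution. If $u_n$ are smooth solutions and $u_n(0)\to u_0$ in $H^{-1}$, then a subsequence converges in $C(\R;H^{-1})$ to a Gardner solution $u$. The limit satisfies \eqref{eq:kato}, and $\|w_\tau[u(t)]\|$ is independent of $t$ for all large $\tau$.
\end{proposition}

\begin{proposition}\label{prop:unique}
Two Gardner solutions with the same initial value coincide.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Propositions \ref{prop:compact} and \ref{prop:unique}, each $u_0\in H^{-1}$ is the initial value of exactly one Gardner solution $\Phi(u_0)$. Moreover every sequence of smooth solutions whose data tend to $u_0$ converges to $\Phi(u_0)$ in $C(\R;H^{-1})$. This solution satisfies \eqref{eq:decay} and \eqref{eq:kato}, and it is a weak solution by Proposition \ref{prop:equiv}(a).

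Let $u_{0,n}\to u_0$ in $H^{-1}$. Choose smooth solutions $u_n$ within $1/n$ of $\Phi(u_{0,n})$ in $C([-n,n];H^{-1})$. Then $u_n(0)\to u_0$, so $u_n\to\Phi(u_0)$ and $\Phi(u_{0,n})\to\Phi(u_0)$. Thus $\Phi$ is continuous.

Now let $u_0\in L^2$ and $u=\Phi(u_0)$. By Lemma \ref{lem:miura}(ii),
\[
\|u(t)\|=\lim_{\tau\to\infty}2\tau\|w_\tau[u(t)]\|=\lim_{\tau\to\infty}2\tau\|w_\tau[u_0]\|=\|u_0\|.
\]
Since $u$ is continuous in $H^{-1}$, this gives $u\in C(\R;L^2)$ and \eqref{eq:reg}. Conversely, a weak solution with \eqref{eq:reg} and \eqref{eq:decay} is a Gardner solution by Proposition \ref{prop:equiv}(b), and therefore equals $\Phi(u(0))$. All three assertions follow.
\end{proof}

\subsection{Outline of the text}
Section \ref{sec:hierarchy} contains the algebra and the estimates for differential monomials, and Section \ref{sec:miura} treats the Miura map. The three propositions are proved in Sections \ref{sec:weak}, \ref{sec:kato} and \ref{sec:unique}. The new argument is in Section \ref{sec:unique}.

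\section{The KdV and Gardner hierarchies}\label{sec:hierarchy}

\subsection{Structure of the equations}
We use the following classical facts; see for instance \cite{Di}. The $R_n$ are differential polynomials obeying the Lenard recursion
\begin{equation}\label{eq:lenard}
\partial R_{n+1}=\mathcal LR_n,\qquad\mathcal L=-\partial^3+4u\partial+2u',\qquad n\ge-1.
\end{equation}
For $n\ge0$ one has $R_n=(-1)^nu^{(2n)}+R_n^\NL$, where each monomial of $R_n^\NL$ has $k\ge2$ factors and $2n+2-2k$ derivatives. Correspondingly $H_n-\frac12\|u^{(n)}\|^2$ is an integral of monomials with $k\ge3$ factors and $2n+4-2k$ derivatives. Finally $\int R_n\partial R_N=0$ for $u\in H^\infty$.

If a monomial has $k$ factors and $D$ derivatives in total, we call
\[
\sigma=D+\tfrac k2-1
\]
its \emph{order}. Powers of $\tau$ are not counted.

\begin{lemma}\label{lem:algebra}
If $u$ and $w$ are related by \eqref{eq:miura}, then
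\begin{equation}\label{eq:intertwine}
(\partial+2\tau+2w)\partial F=\partial R_N(u),\qquad\partial J=2w\,\partial F.
\end{equation}
Moreover
\begin{equation}\label{eq:structure}
F=(-1)^Nw^{(2N)}+F^\NL,\qquad J=(2N+1)(w^{(N)})^2+\partial J_*+J^\NL.
\end{equation}
The monomials of $F^\NL$ have $k\ge2$, $D\le2N-2$ and $\sigma\le2N-\frac32$. Those of $J_*$ and $J^\NL$ have $k\ge2$ and $\sigma\le2N-\frac12$.
\end{lemma}

\begin{proof}
Put $m=\tau+w$, so that $m'+m^2=u+\tau^2$. Expanding gives
\[
(\partial+2m)\partial(2m-\partial)=\mathcal L+4\tau^2\partial.
\]
By \eqref{eq:lenard} the sum $\frac12(\mathcal L+4\tau^2\partial)A$ telescopes to $\partial R_N$. This proves the first identity in \eqref{eq:intertwine}, and the second follows from the definition of $J$.

Both $F$ and $J$ vanish at $w=0$. The linear part of the first identity shows that the linear part of $F$ is $(-1)^Nw^{(2N)}$. By the second identity $J$ has no linear part, and its quadratic part is
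\[
\sum_{j=0}^{2N}(-1)^{N+j}w^{(j)}w^{(2N-j)}.
\]
Each summand equals $(w^{(N)})^2$ up to the derivative of a quadratic expression with $2N-1$ derivatives.

Give weight one to each of $w$, $\tau$ and $\partial$. Then $F$ and $J$ are homogeneous of weights $2N+1$ and $2N+2$. This implies all remaining claims once we know that $F$ has no quadratic term when $\tau=0$. To see this, set $\tau=0$ and display the dependence on $N$. Then $F_0=w$ and
\[
F_{N+1}=(2w-\partial)R_N=(2w-\partial)(F_N'+J_N)=-F_N''+2wJ_N.
\]
The last term is at least cubic, so the claim follows by induction.
\end{proof}

\subsection{Calculus estimates}\label{sub:calculus}
Let $K$ be a bounded interval. In this subsection all norms are taken on $K$, and constants depend on its length. Given finitely many functions, let $a$, $a_\infty$ and $b$ be the largest of their $L^2$, $L^\infty$ and $H^N$ norms. Each of the functions satisfies the Gagliardo--Nirenberg inequalities \cite{Ni}
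\begin{equation}\label{eq:GN}
\begin{gathered}
\|f^{(j)}\|_{L^2}\lesssim a^{1-\frac jN}b^{\frac jN},\qquad
\|f^{(j)}\|_{L^{2N/j}}\lesssim a_\infty^{1-\frac jN}b^{\frac jN}\qquad(j\le N),\\
\|f^{(j)}\|_{L^\infty}\lesssim a^{1-\frac{j+1/2}N}b^{\frac{j+1/2}N}\qquad(j<N),
\end{gathered}
\end{equation}
and $\|f\|_{H^N}\lesssim\|f^{(N)}\|_{L^2}+\|f\|_{L^2}$. By Young's inequality, if $a\le M$ and $i+j\le N-1$, then
\begin{equation}\label{eq:product}
\|f^{(j)}\|_{L^2}+\|f^{(i)}g^{(j)}\|_{L^2}\le\eps b+C(\eps,M)a.
\end{equation}

\begin{lemma}\label{lem:multi}
Let $P=f_1^{(j_1)}\cdots f_k^{(j_k)}$ have $k\ge2$ factors, $D\le2N$ derivatives and order $\sigma$. Let $\varphi\in C_c^\infty(K)$. Then $\int\varphi P$ extends continuously from smooth functions to $H^N(K)^k$, and
\begin{align}
\Big|\int\varphi P\Big|&\lesssim\|\varphi\|_{C^N}\,a^{k-\sigma/N}b^{\sigma/N},\label{eq:multi2}\\
\Big|\int\varphi P\Big|&\lesssim\|\varphi\|_{C^N}\,a_\infty^{k-2}b^2.\label{eq:multiinf}
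\end{align}
If $D\le2N-2$, the right side of \eqref{eq:multi2} may be multiplied by $(\|f_1\|_{L^2}/a)^{1/(2N)}$. Estimate \eqref{eq:multi2} also holds for $K=\R$ and $\varphi=1$.
\end{lemma}

\begin{proof}
Integrate by parts until no factor carries more than $\lceil D/2\rceil\le N$ derivatives. In each resulting term, estimate two factors with the most derivatives in $L^2$. The others carry fewer than $N$ derivatives and are estimated in $L^\infty$. By \eqref{eq:GN} the term is bounded by
\[
C\|\varphi\|_{C^N}\prod_i\|f_i\|_{L^2}^{1-\theta_i}\|f_i\|_{H^N}^{\theta_i},
\qquad 0\le\theta_i\le1,\quad\sum_i\theta_i\le\frac\sigma N.
\]
If $D\le2N-2$, then all $\theta_i\le1-\frac1{2N}$. Since $a\le b$, this proves everything except \eqref{eq:multiinf}. For that estimate, put a factor with $j$ derivatives in $L^{2N/j}$ and use $a_\infty\lesssim b$.
\end{proof}

For bounded $a$, the right side of \eqref{eq:multi2} is thus $O(b^2)$ if $\sigma\le2N$. If $\sigma<2N$, it is at most $\|\varphi\|_{C^N}(\eps b^2+C_\eps a^2)$.

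The lemma defines all our nonlinearities. Write $u=v'$ on $K$ with $\int_Kv=0$. Then
\begin{equation}\label{eq:primitive}
\|v\|_{L^2}\lesssim\|u\|_{H^{-1}(\R)},\qquad\|v\|_{H^N}\lesssim\|u^{(N-1)}\|_{L^2}+\|u\|_{H^{-1}(\R)}.
\end{equation}
The monomials of $R_N^\NL(v')$ have $D=2N+2-k$ and hence $\sigma\le2N$. So $\int\varphi R_N(u)$ is locally integrable in time whenever $u\in L^\infty_tH^{-1}$ and $u^{(N-1)}\in L^2_\loc$. The same is true of $\int\varphi F(w)$ and $\int\varphi J(w)$ when $w\in L^\infty_tL^2$ and $w^{(N)}\in L^2_\loc$.

If $g\in H^N(K)$ is supported in a fixed compact subset of $K$, we may insert a cutoff and count $g$ as a further factor. The monomials of $gF(w)$ and $gA(v')$ have $\sigma\le2N$. These pairings are therefore continuous in $H^N$, and
\begin{equation}\label{eq:pair}
\begin{aligned}
\Big|\int gF(w)\Big|&\le C\big(1+\|g\|_{H^N}^2+\|w\|_{H^N}^2\big),\\
\Big|\int gA(v')\Big|&\le C\big(1+\|g\|_{H^N}^2+\|v\|_{H^N}^2\big).
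\end{aligned}
\end{equation}
Here $C$ depends on bounds for $|\tau|$ and the $L^2$ norms. Algebraic identities between these expressions extend from smooth functions by density.

We fix a smooth partition of unity $\zeta_\nu=\zeta(\cdot-\nu)$, $\nu\in\Z$, with $\zeta\in C_c^\infty(K_0)$. We also fix even nonnegative mollifiers $\rho_\eps\in C_c^\infty(-\eps,\eps)$, $0<\eps\le1$.

\section{Properties of the Miura map}\label{sec:miura}

\begin{lemma}\label{lem:miura}
\textup{(i)} For $u\in\U_\tau$, equation \eqref{eq:miura} has exactly one solution $w=w_\tau[u]$ with $\|w\|\le\frac12|\real\tau|^{1/2}$. It is smooth in $u$, holomorphic in $\tau$, and real for real $\tau$. It satisfies
\begin{equation}\label{eq:norms}
\tfrac34\|w\|\le\|u\|_\tau\le\tfrac54\|w\|,\qquad\|w_\tau[u]-w_\tau[\tilde u]\|\le2\|u-\tilde u\|_\tau.
\end{equation}
The operator $\partial+2\tau+2w$ is injective on $L^2$.

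\textup{(ii)} Let $\delta>0$ and let $\tau\to\infty$ with $|\real\tau|\ge\delta|\tau|$. Then $\|u\|_\tau$ and $\|w_\tau[u]\|$ tend to zero, uniformly on compact subsets of $H^{-1}$. Also $2\tau w_\tau[u]\to u$ in distributions. Along real $\tau$ we have $2|\tau|\|w_\tau[u]\|\to\|u\|\in[0,\infty]$.

\textup{(iii)} Let $\tau$ be real and $u\in\U_\tau$. If $u\in H^n(\R)$ with $n\ge0$, then $w\in H^{n+1}(\R)$ and $\|w\|_{L^\infty}\le\|u\|+\|w\|^2$. If $u^{(N-1)}\in L^2(K)$ on a bounded interval $K$, then $w\in H^N(K)$ and
\begin{gather}
\|u^{(N-1)}-w^{(N)}\|_{L^2(K)}\le\eps\|w^{(N)}\|_{L^2(K)}+C_\eps\|w\|_{L^2(K)},\label{eq:top}\\
\|w\|_{H^N(K)}\le C\big(\|u^{(N-1)}\|_{L^2(K)}+\|w\|_{L^2(K)}\big).\label{eq:local}
\end{gather}
The constants depend on $\tau$ and the length of $K$, but not on $u$.
\end{lemma}

\begin{proof}
(i) Put $s=|\real\tau|^{1/2}$. The convolution kernel of $(\partial+2\tau)^{-1}$ is $\pm e^{-2\tau x}$ on the half-line where it decays. Its $L^2$ norm is $1/(2s)$, so
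\[
\|(\partial+2\tau)^{-1}(fg)\|\le\frac1{2s}\|f\|\|g\|.
\]
Hence $w\mapsto(\partial+2\tau)^{-1}(u-w^2)$ maps the ball $\|w\|\le s/2$ into itself, with Lipschitz constant $\frac12$. The fixed point obeys
\begin{equation}\label{eq:close}
\big|\|w\|-\|u\|_\tau\big|\le\frac{\|w\|^2}{2s}\le\frac14\|w\|.
\end{equation}
The Lipschitz bound and the dependence on parameters follow from the contraction principle. If $(\partial+2\tau+2w)r=0$ with $r\in L^2$, then $\|r\|\le\frac12\|r\|$, so $r=0$.

(ii) In the sector we have $|i\xi+2\tau|^2\gtrsim_\delta\xi^2+|\tau|^2$, which gives the first claim. Consequently $2\tau w=u-w'-w^2\to u$. For real $\tau$, monotone convergence gives $2|\tau|\|u\|_\tau\to\|u\|$. If $u\ne0$, then $\|w\|/\|u\|_\tau\to1$ by \eqref{eq:close}.

(iii) The $L^\infty$ bound follows from the fixed point equation. On $K$ we have $w'=u-2\tau w-w^2\in L^1$, so $w$ is bounded there as well. In both cases the regularity follows by induction from \eqref{eq:miura}. Applying \eqref{eq:product} to $u^{(N-1)}-w^{(N)}=(2\tau w+w^2)^{(N-1)}$ gives \eqref{eq:top}, and this implies \eqref{eq:local}.
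\end{proof}

\section{Weak solutions}\label{sec:weak}

We prove Proposition \ref{prop:equiv}. In both parts we regularize. The errors then tend to zero for almost every $t$, and Lemma \ref{lem:multi} supplies an integrable majorant. Fix $\varphi\in C_c^\infty(\R)$ and a bounded time interval $I$.

\subsection{From Gardner to KdV}
Let $u$ be a Gardner solution, $w=w_\tau[u]$ and $w_\eps=\rho_\eps*w$. Put $\Lambda(g,w)=\int g'F^\NL(w)$. The linear part of $F$ commutes with $\rho_\eps*$, so \eqref{eq:gardner} and \eqref{eq:intertwine} give
\[
\frac d{dt}\int\varphi w_\eps^2+\int\varphi'J(w_\eps)
=2\Lambda(\varphi w_\eps,w_\eps)-2\Lambda\big(\rho_\eps*(\varphi w_\eps),w\big).
\]
By Lemma \ref{lem:algebra} the monomials of $g'F^\NL(w)$ have order at most $2N$. By \eqref{eq:multi2}, the $J$ term and both $\Lambda$ terms are bounded by $C(1+\|w\|_{H^N(K)}^2)$ for a fixed interval $K$. This is integrable on $I$ by \eqref{eq:local}.

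Whenever $w(t)\in H^N(K)$, the $J$ term converges to $\int\varphi'J(w)$, and the two $\Lambda$ terms have the same limit. Also $w_\eps(t)\to w(t)$ in $L^2$ for every $t$. Integrating in time and letting $\eps\to0$ gives \eqref{eq:flux}. Then \eqref{eq:miura} and \eqref{eq:AFJ} yield
\[
u_t=\partial(F'+2\tau F+J)=\partial R_N(u).
\]
This proves (a). \qed

\subsection{From KdV to Gardner}
Let $u$ be a weak solution with \eqref{eq:reg} and \eqref{eq:decay}. Let $\tau$ be real with $|\tau|\ge1$ and $\sup_t\|u(t)\|\le\frac18|\tau|^{1/2}$. Choose $\eta\in C_c^\infty(\R)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$, and put
\[
S_\eps f=\eta(\eps x)\,\rho_\eps*f,\qquad u_\eps=S_\eps u,\qquad w_\eps=w_\tau[u_\eps].
\]
Then $u_\eps\in W^{1,1}(I;L^2)$, and so $w_\eps\in W^{1,1}(I;L^2)$. Differentiating \eqref{eq:miura} and using \eqref{eq:intertwine}, we get
\[
(\partial+2\tau+2w_\eps)\big(\partial_tw_\eps-\partial F(w_\eps)\big)=S_\eps\partial R_N(u)-\partial R_N(u_\eps).
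\]
We test this with the decaying solution of $(-\partial+2\tau+2w_\eps)h_\eps=\varphi$, namely
\[
h_\eps(x)=\int_x^{\pm\infty}\exp\Big(-2\int_x^y(\tau+w_\eps)\Big)\varphi(y)\,dy,
\]
where $\pm$ is the sign of $\tau$. With $S_\eps^*$ the adjoint of $S_\eps$, the result is
\begin{equation}\label{eq:error}
\frac d{dt}\int\varphi w_\eps+\int\varphi'F(w_\eps)=\sum_{\nu\in\Z}e_{\nu,\eps},
\end{equation}
where
\[
\begin{split}
e_{\nu,\eps}={}&\int\zeta_\nu h_\eps'R_N^\NL(u_\eps)-\int\zeta_\nu(S_\eps^*h_\eps)'R_N^\NL(u)\\
&+(-1)^N\int\zeta_\nu h_\eps\,[\eta(\eps x),\partial^{2N+1}]\rho_\eps*u.
\end{split}
\]

Put $\beta_\nu(t)=1+\|u(t)\|_{H^{N-1}(\nu-3,\nu+3)}$. By \eqref{eq:reg} and \eqref{eq:decay} we have $\sup_\nu\int_I\beta_\nu^2\,dt<\infty$. By Lemma \ref{lem:miura}(iii), $w_\eps$ is uniformly bounded and $\|w_\eps\|_{H^N(\nu-2,\nu+2)}\lesssim\beta_\nu$. Since $2|\int_x^yw_\eps|\le|\tau|^{1/2}|x-y|^{1/2}$, we have $|h_\eps|+|h_\eps'|\lesssim e^{-|x|}$. We now use the equation for $h_\eps$, the product rule
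\[
\|fg\|_{H^j}\lesssim\|f\|_{L^\infty}\|g\|_{H^j}+\|f\|_{H^j}\|g\|_{L^\infty},
\]
and induction on $j\le N$. For both $g=h_\eps$ and $g=S_\eps^*h_\eps$ this gives
\[
\|g'\|_{L^\infty(K_\nu)}\lesssim e^{-|\nu|},\qquad\|g\|_{H^{N+1}(K_\nu)}\lesssim e^{-|\nu|}\beta_\nu.
\]

It follows that $|e_{\nu,\eps}|\lesssim e^{-|\nu|}\beta_\nu^2$. For the first two terms, apply \eqref{eq:multiinf} to $e^{|\nu|}g'$ and to the primitive of $u_\eps$ or $u$ on $K_\nu$. These primitives are bounded because $u\in L^\infty_tL^2$; this is where the $L^2$ hypothesis enters. In the third term the commutator is a differential operator of order $2N$, and we move up to $N+1$ derivatives onto $h_\eps$.

For almost every $t$ we have $u_\eps\to u$ in $L^2\cap H^{N-1}_\loc$. By \eqref{eq:norms}, the above bounds and \eqref{eq:miura}, $w_\eps\to w=w_\tau[u]$ in $L^2\cap H^N_\loc$. Hence $h_\eps$ and $S_\eps^*h_\eps$ converge in $H^{N+1}_\loc$ to the same function. So for fixed $\nu$ the first two terms of $e_{\nu,\eps}$ cancel in the limit, while the third vanishes for small $\eps$.

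By dominated convergence the right side of \eqref{eq:error} tends to zero in $L^1(I)$, and $\int\varphi'F(w_\eps)\to\int\varphi'F(w)$ in $L^1(I)$. As $w_\eps(t)\to w(t)$ in $L^2$ for every $t$, we obtain \eqref{eq:gardner}. This proves (b). \qed

\section{Kato smoothing and precompactness}\label{sec:kato}

This section proves Proposition \ref{prop:compact}.

\subsection{Smooth solutions}
Existence for $u_0\in H^\infty$ is classical \cite{Saut,KP}; we include the standard viscosity argument. For $0<\eps\le1$ and $t\ge0$ consider
\[
u_t=\partial R_N(u)-\eps(-\partial^2)^{N+1}u,\qquad u(0)=u_0.
\]
The dissipation has order $2N+2$, and $\partial R_N$ has order $2N+1$. For each $n\ge2N+1$, a contraction in Duhamel's formula therefore gives a solution that is smooth for $t>0$ and persists while its $H^n$ norm is bounded. Since $\int R_n\partial R_N=0$, the $L^2$ norm does not increase, and for $n\ge1$
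\[
\frac d{dt}H_n=-\eps\|u^{(n+N+1)}\|^2-\eps\int R_n^\NL\,(-\partial^2)^{N+1}u.
\]
The monomials in the last integral have order less than $2(n+N+1)$. Those of $H_n-\frac12\|u^{(n)}\|^2$ have order less than $2n$. Applying \eqref{eq:multi2} on $\R$, with $n+N+1$ and $n$ in place of $N$, we find
\[
\frac d{dt}H_n\le C\eps,\qquad\|u^{(n)}\|^2\le4H_n+C,\qquad C=C(n,\|u_0\|).
\]
So the solutions are global. On bounded time intervals they and their time derivatives are bounded in every $H^n$, uniformly in $\eps$. A subsequence converges locally, with all $x$-derivatives, to a solution of \eqref{eq:kdv} with the same bounds. By the equation it is $C^1$ in time with values in every $H^n$. The symmetry $(t,x)\mapsto(-t,-x)$ covers negative times.

\subsection{The smoothing inequality}

\begin{lemma}\label{lem:smoothing}
Let $u$ be a smooth solution. Let $\tau$ be real with $|\tau|\ge1$ and $\|u(0)\|_{H^{-1}}\le\frac18|\tau|^{1/2}$. Then $u(t)\in\U_\tau$ for all $t$, the function $w=w_\tau[u]$ satisfies \eqref{eq:gardner} and \eqref{eq:flux}, and
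\begin{equation}\label{eq:conserved}
\|w(t)\|=\|w(0)\|,\qquad\|u(t)\|_\tau\le\tfrac53\|u(0)\|_\tau.
\end{equation}
There is a constant $C_\tau$, depending only on $\tau$ and $N$, with the following property. If $I$ is a bounded interval, $V\ge0$, $x_0\in\R$ and $\omega=\sech^2(x-Vt-x_0)$, then
\begin{equation}\label{eq:key}
\int_I\!\int\omega\,|u^{(N-1)}|^2\,dx\,dt\le2\|w(0)\|^2+(C_\tau-V)\int_I\!\int\omega\,w^2\,dx\,dt.
\end{equation}
\end{lemma}

\begin{proof}
As long as $u(t)\in\U_\tau$, identity \eqref{eq:intertwine} shows that $w_t-\partial F(w)\in L^2$ lies in the kernel of $\partial+2\tau+2w$. So it vanishes. This gives \eqref{eq:gardner}, then \eqref{eq:flux}, and with \eqref{eq:norms} also \eqref{eq:conserved}. Since $\frac53\cdot\frac18<\frac14$, the solution never leaves $\U_\tau$.

Write $\omega=\sum_\nu\omega\zeta_\nu$. On $K_\nu$ the weight is comparable to $\omega(t,\nu)$, and its derivatives are bounded by multiples of this value. Apply \eqref{eq:multi2} to the terms $J_*$ and $J^\NL$ of \eqref{eq:structure}, whose orders are less than $2N$, and sum over $\nu$. Together with \eqref{eq:top}, summed in the same way, this gives
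\begin{align*}
\int\omega J(w)&\ge2N\int\omega\,|w^{(N)}|^2-C\int\omega w^2,\\
\int\omega\,|u^{(N-1)}|^2&\le2\int\omega\,|w^{(N)}|^2+C\int\omega w^2.
\end{align*}
Here $C$ depends only on $\tau$ and $N$, because $\|w\|\le|\tau|^{1/2}$. Finally, \eqref{eq:flux} gives
\[
\int_I\!\int\omega\,\big(J(w)+Vw^2\big)=-\Big[\int\tanh(x-Vt-x_0)\,w^2\,dx\Big]_{\partial I}\le2\|w(0)\|^2.
\]
The three inequalities imply \eqref{eq:key}.
\end{proof}

The coefficient of $\|w(0)\|^2$ in \eqref{eq:key} does not depend on $\tau$. We use this twice below, by letting $\tau\to\infty$.

\subsection{Precompactness and passage to the limit}
Let $u_n$ be smooth solutions with $u_n(0)\to u_0$ in $H^{-1}$. Put $\tau_0=64(1+\|u_0\|_{H^{-1}})^2$. After we drop finitely many $n$, Lemma \ref{lem:smoothing} applies to all $u_n$ and all real $\tau$ with $|\tau|\ge\tau_0$. Let $I=[-T,T]$ and $w_n=w_{\tau_0}[u_n]$. By \eqref{eq:local} and \eqref{eq:key} with $V=0$,
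\begin{equation}\label{eq:bounded}
\sup_{n,y}\int_I\|w_\tau[u_n]\|_{H^N(K_y)}^2\,dt<\infty\qquad\text{for each such }\tau.
\end{equation}

\noindent{\bf Step 1: Equicontinuity in space.}
By \eqref{eq:conserved} and Lemma \ref{lem:miura}(ii), we have $\sup_{n,t}\|u_n(t)\|_\tau\to0$ as $\tau\to\infty$. So the high frequencies of $u_n(t)$ are uniformly small in $H^{-1}$, and translations act equicontinuously on these functions. The map $w_{\tau_0}[\cdot]$ is Lipschitz and commutes with translations. Hence the functions $w_n(t)$ are equicontinuous in $L^2$.

\smallskip
\noindent{\bf Step 2: Tightness.}
Let $0\le\phi\le1$ be smooth, zero on $[-1,1]$ and one outside $[-2,2]$. Put $\phi_L=\phi(\cdot/L)$ for $L\ge1$. Test \eqref{eq:flux} with $\phi_L$ and use \eqref{eq:multi2} and \eqref{eq:local}. Then apply \eqref{eq:key} with $V=0$, $x_0=\nu$ and any $\tau\ge\tau_0$. For $t\in I$ we obtain
\begin{align*}
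\int\phi_L\big(w_n(t)^2-w_n(0)^2\big)
&\le\frac CL\sum_{|\nu|\le2L+1}\int_I\!\int_{K_\nu}\big(|u_n^{(N-1)}|^2+w_n^2\big)\\
&\le C\|w_\tau[u_n(0)]\|^2+\frac{C(\tau)T}L.
\end{align*}
Here $C$ is independent of $\tau$, $n$ and $L$, and we used $\sum_\nu\sech^2(x-\nu)\lesssim1$. Choose first $\tau$ and then $L$ large. Since $w_n(0)$ converges in $L^2$, this makes $\int\phi_Lw_n(t)^2$ small, uniformly in $n$ and $t\in I$. By the Kolmogorov--Riesz theorem, the functions $w_n(t)$, $t\in I$, lie in a compact subset of $L^2$.

\smallskip
\noindent{\bf Step 3: Equicontinuity in time.}
For $\varphi\in C_c^\infty(K)$, Lemmas \ref{lem:algebra} and \ref{lem:multi} give
\[
\Big|\frac d{dt}\int\varphi w_n\Big|\lesssim1+\|w_n\|_{H^N(K)}^{2-3/(2N)}.
\]
By \eqref{eq:bounded} and H\"older's inequality, the functions $t\mapsto\int\varphi w_n(t)$ are equicontinuous on $I$. On a compact subset of $L^2$ the weak and norm topologies agree. So by the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $w_n$ converges in $C(\R;L^2)$. By \eqref{eq:miura} the corresponding $u_n$ converge in $C(\R;H^{-1})$ to some $u$.

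\smallskip
\noindent{\bf Step 4: The limit.}
Let $\tau$ be real with $|\tau|\ge\tau_0$. By \eqref{eq:conserved} and \eqref{eq:norms}, we have $u(t)\in\U_\tau$ and $w_\tau[u_n]\to w_\tau[u]$ in $C(\R;L^2)$. Hence \eqref{eq:conserved} passes to the limit. So do \eqref{eq:key} and \eqref{eq:bounded}, by weak lower semicontinuity. For $w,\tilde w$ bounded in $L^2$, the refinement of \eqref{eq:multi2} in Lemma \ref{lem:multi} gives
\[
\Big|\int\varphi'\big(F(w)-F(\tilde w)\big)\Big|\lesssim\|w-\tilde w\|^{1/(2N)}\big(1+\|w\|_{H^N(K)}^2+\|\tilde w\|_{H^N(K)}^2\big).
\]
Thus $w_\tau[u]$ solves \eqref{eq:gardner}.

Take $V=0$ in \eqref{eq:key} and let $x_0\to\pm\infty$. The last term tends to zero by dominated convergence, so
\[
\limsup_{x_0\to\pm\infty}\int_I\!\int_{K_{x_0}}|u^{(N-1)}|^2\lesssim\|w_\tau[u_0]\|^2,
\]
with an absolute constant. Letting $\tau\to\infty$ proves \eqref{eq:decay}. Hence $u$ is a Gardner solution.

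Finally take $\tau=\tau_0$ and $V=\kappa^{2N}\ge C_{\tau_0}$ in \eqref{eq:key}, and let $I$ increase to $\R$. The left side is at most $2\|w_{\tau_0}[u_0]\|^2\le4\|u_0\|_{H^{-1}}^2$. By \eqref{eq:conserved} also $\|u(t)\|_{H^{-1}}\le4\tau_0\|u_0\|_{H^{-1}}$. This proves \eqref{eq:kato} and completes the proof of Proposition \ref{prop:compact}. \qed

\section{Uniqueness}\label{sec:unique}

Fix an even function $\chi\in C_c^\infty(K_0)$ with $\int\chi=1$. The Lax pair of \eqref{eq:kdv} is
\begin{equation}\label{eq:lax}
\psi''=(u+\tau^2)\psi,\qquad\psi_t=A\psi'-\tfrac12A'\psi.
\end{equation}
In the first equation $\psi(t)\in H^1_\loc$ for every $t$. The second equation means that
\begin{equation}\label{eq:laxweak}
\frac d{dt}\int\varphi\psi=\int A\,\big(\tfrac32\varphi\psi'+\tfrac12\varphi'\psi\big)
\end{equation}
for all test functions $\varphi$, with the pairing of \eqref{eq:pair}. The system depends only on $\tau^2$.

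\subsection{Jost solutions}
Let $u$ be a Gardner solution, and abbreviate $w_\tau=w_\tau[u]$. For real $\tau$ with $|\tau|$ large define
\begin{align}
\Theta_\tau(t,x)&=\int\chi(y)\int_y^xw_\tau(t,z)\,dz\,dy+\int_0^t\!\int\chi F(w_\tau),\label{eq:theta}\\
\psi_\tau(t,x)&=\exp\big(\tau x+\gamma t+\Theta_\tau(t,x)\big).\notag
\end{align}
Note that $\psi_\tau(0,\cdot)$ depends only on $u(0)$, and that $\tau x+\gamma t$ is odd in $\tau$.

\begin{lemma}\label{lem:jost}
The function $\psi_\tau$ solves \eqref{eq:lax}. For fixed $t$ and $\delta\in(0,1)$ there is $r$ such that $\Theta_\tau(t,x)$ extends holomorphically in $\tau$ to
\[
\Omega=\{\tau\in\C:|\real\tau|>\delta|\tau|,\ |\tau|>r\}.
\]
As $\tau\to\infty$ in $\Omega$, we have $\Theta_\tau(t,x)\to0$ locally uniformly in $x$.
\end{lemma}

\begin{proof}
We drop the index $\tau$. From $\Theta'=w$ and \eqref{eq:miura} we get the first equation in \eqref{eq:lax}. Next, for $\varphi\in C_c^\infty$ let $\tilde\varphi\in C_c^\infty$ be the primitive of $\chi\int\varphi-\varphi$. The first term of \eqref{eq:theta}, tested with $\varphi$, equals $\int\tilde\varphi w$. So \eqref{eq:gardner} gives $\Theta_t=F(w)$.

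Put $\psi_\eps=\exp(\tau x+\gamma t+\rho_\eps*\Theta)$ and $g_\eps=\rho_\eps*(\varphi\psi_\eps)$. Then
\[
\frac d{dt}\int\varphi\psi_\eps=\int g_\eps\,(\gamma+F(w)).
\]
Since $\Theta$ is locally bounded in $(t,x)$, the chain rule and \eqref{eq:GN} show that $g_\eps$ is bounded in $L^2$ and $\|g_\eps\|_{H^N}\lesssim1+\|w\|_{H^N(K)}$ for a fixed interval $K$. For almost every $t$ we have $g_\eps\to\varphi\psi$ in $H^N$. By \eqref{eq:pair} and dominated convergence,
\[
\frac d{dt}\int\varphi\psi=\int\varphi\psi\,(\gamma+F(w)).
\]
This is \eqref{eq:laxweak}, because $\gamma+F=(\tau+w)A-\frac12A'$ and $\psi'=(\tau+w)\psi$.

By Lemma \ref{lem:miura}, the first term of \eqref{eq:theta} has the asserted extension and limit. For the second, let $X(x)=\int_x^\infty\chi$ and test \eqref{eq:flux} with $X-X(\cdot+L)$. By \eqref{eq:multi2}, \eqref{eq:local} and \eqref{eq:decay}, we have $\int_0^t\int\chi(\cdot+L)J(w)\to0$ as $L\to\infty$. Hence
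\[
\Big[\int Xw^2\Big]_0^t=\int_0^t\!\int\chi J(w),\qquad
\Big[\int\chi w\Big]_0^t=\int_0^t\!\int\chi F(w)',
\]
where the second identity is \eqref{eq:gardner}. Since $2\tau F=R_N(u)-F'-J$, we obtain
\begin{equation}\label{eq:phase}
\int_0^t\!\int\chi F(w_\tau)=\frac1{2\tau}\bigg(\int_0^t\!\int\chi R_N(u)-\Big[\int\big(\chi w_\tau+Xw_\tau^2\big)\Big]_0^t\bigg).
\end{equation}
The integral of $R_N(u)$ is finite and independent of $\tau$. The bracket involves only $w_\tau[u(0)]$ and $w_\tau[u(t)]$. So by Lemma \ref{lem:miura} the right side is holomorphic in $\Omega$ for large $r$, and it is $O(1/|\tau|)$ there.
\end{proof}

\subsection{The Lax pair on a short interval}
For $y\in H^1(K_0)$ put
\[
\mu(y)=\Big(\int\chi y,\ \int\chi y'\Big)\in\C^2.
\]

\begin{lemma}\label{lem:ode}
There are constants $c_0,C>0$ with the following property. Let $I$ be the closed interval with endpoints $0$ and $T$. Let $u=v'$ on $I\times K_0$, where $v\in L^2(I;H^N(K_0))$ and $\|v(t)\|_{L^2(K_0)}\le c_0$ for all $t\in I$. Then there are even holomorphic functions $p(\tau)\in\C^2$ and $\Delta(\tau)\in\C$ on the disc $|\tau|<c_0$ such that
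\[
|\Delta-1|\le\tfrac12,\qquad|p|\le C\exp\Big(C\int_I\big(1+\|v\|_{H^N(K_0)}^2\big)\,dt\Big).
\]
For $|\tau|<c_0$, every solution $\psi$ of \eqref{eq:lax} on $I\times K_0$ with $\psi(t)\in H^1(K_0)$ satisfies
\begin{equation}\label{eq:p}
\psi(T,0)=p(\tau)\cdot\mu(\psi(0,\cdot)).
\end{equation}
Any two solutions $y,\tilde y\in H^1(K_0)$ of $y''=(u(0)+\tau^2)y$ satisfy
\begin{equation}\label{eq:Delta}
y\tilde y'-y'\tilde y=\Delta(\tau)\det\big(\mu(y),\mu(\tilde y)\big).
\end{equation}
\end{lemma}

\begin{proof}
All norms are taken on $K_0$. Let $G:H^{-1}\to H^1$ be the bounded operator determined by $(Gf)''=f$ and $\mu(Gf)=0$. Since $\mu(1)=(1,0)$ and $\mu(x)=(0,1)$, a function $y\in H^1$ solves $y''=(u(t)+\tau^2)y$ with $\mu(y)=(\mu_1,\mu_2)$ if and only if
\[
y=\mu_1+\mu_2x+G\big((u(t)+\tau^2)y\big).
\]
Multiplication by $u(t)+\tau^2$ has norm $O(c_0)$ from $H^1$ to $H^{-1}$. For small $c_0$ a Neumann series therefore gives a unique solution, $y=\mu_1y_1+\mu_2y_2$. The functions $y_j=y_j(t,x,\tau)$ are even and holomorphic in $\tau$, and
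\[
\|y_1-1\|_{H^1}+\|y_2-x\|_{H^1}\lesssim c_0.
\]
Their Wronskian is independent of $x$. At $t=0$ it equals
\[
\Delta=\int\chi\,(y_1y_2'-y_1'y_2)=1+O(c_0).
\]
This proves \eqref{eq:Delta}.

For almost every $t$ we have $v\in H^N$, and then $y=y_j$ lies in $H^{N+1}$ by the equation. Differentiating $N-1$ times, we find that $y^{(N+1)}$ is the sum of $v^{(N)}y$, of $\tau^2y^{(N-1)}$, and of multiples of $v^{(i)}(y')^{(N-1-i)}$ with $1\le i\le N-1$. Applying \eqref{eq:product} to $v$ and $y'$ and absorbing the small term gives
\[
\|y_j\|_{H^{N+1}}\lesssim1+\|v\|_{H^N}.
\]
Being holomorphic in $H^1$ and bounded in $H^{N+1}$, the $y_j$ are holomorphic with values in $H^{N+1}$.

Now let $\psi$ solve \eqref{eq:lax} and write $\mu(t)=\mu(\psi(t,\cdot))$, so that $\psi=\mu_1y_1+\mu_2y_2$. Using \eqref{eq:laxweak} with $\varphi_1=\chi$ and $\varphi_2=-\chi'$, we get
\[
\frac{d\mu}{dt}=B(t,\tau)\mu,\qquad B_{ij}=\int A\,\big(\tfrac32\varphi_iy_j'+\tfrac12\varphi_i'y_j\big).
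\]
The matrix $B$ does not depend on $\psi$. It is even and holomorphic in $\tau$, and $|B|\lesssim1+\|v\|_{H^N}^2$ by \eqref{eq:pair}. The propagator $M(\tau)$ of this ODE from time $0$ to time $T$ is therefore even and holomorphic, and $|M|\le\exp\int_I|B|\,dt$. We take $p=\big(y_1(T,0,\tau),y_2(T,0,\tau)\big)M(\tau)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unique}}
Let $u$ and $\tilde u$ be Gardner solutions with $u(0)=\tilde u(0)$. A tilde marks the quantities belonging to $\tilde u$. Choose $\tau_1$ so that $\psi_\tau$ and $\tilde\psi_\tau$ are defined and solve \eqref{eq:lax} for all real $\tau$ with $|\tau|\ge\tau_1$. They agree at $t=0$. Fix $(T,x_0)\in\R^2$ and put
\begin{align*}
Q(\tau)&=(\psi_{-\tau}\tilde\psi_\tau-\psi_\tau\tilde\psi_{-\tau})(T,x_0)
=\big(e^{\Theta_{-\tau}+\tilde\Theta_\tau}-e^{\Theta_\tau+\tilde\Theta_{-\tau}}\big)(T,x_0),\\
W(\tau)&=(\psi_{-\tau}\psi_\tau'-\psi_{-\tau}'\psi_\tau)\big|_{t=0}
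=\int\chi\,(2\tau+w_\tau-w_{-\tau})e^{\Theta_\tau+\Theta_{-\tau}}\,dx\,\Big|_{t=0}.
\end{align*}
The last equality holds because the Wronskian is independent of $x$.

\smallskip
\noindent{\bf Step 1: Asymptotics.}
Choose $\delta\in(0,\frac12)$ so small that the two sectors making up $\{|\real\tau|\le2\delta|\tau|\}$ have opening less than $\pi/(2N+1)$. By Lemmas \ref{lem:jost} and \ref{lem:miura}, $Q$ and $W$ extend holomorphically to $\Omega$ for some $r\ge\tau_1$, and
\begin{equation}\label{eq:asymp}
Q(\tau)\to0,\qquad\frac{W(\tau)}{2\tau}\to1\qquad\text{as }\tau\to\infty\text{ in }\Omega.
\end{equation}

\noindent{\bf Step 2: $Q/W$ is entire of finite order.}
Write $u=v'$ on $K_{x_0}$ as in \eqref{eq:primitive}. For $0<\ell\le1$ put
\[
v^\ell(t,x)=\ell\,v(\ell^{2N+1}t,x_0+\ell x),\qquad
\psi^\ell_{\pm}(t,x)=\psi_{\pm\tau}(\ell^{2N+1}t,x_0+\ell x).
\]
By the homogeneity of $A$, both $\psi^\ell_+$ and $\psi^\ell_-$ solve \eqref{eq:lax} on $\R\times K_0$ with potential $(v^\ell)'$ and parameter $\ell\tau$. The $L^2(K_0)$ and $H^N(K_0)$ norms of $v^\ell$ are at most $\ell^{1/2}$ times the corresponding norms of $v$ on $K_{x_0}$. The same holds for $\tilde u$.

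For small $\ell$, Lemma \ref{lem:ode} thus applies to both rescaled solutions with final time $\ell^{-2N-1}T$. It yields $p$, $\tilde p$ and a common $\Delta$, with
\[
|p|+|\tilde p|\le C\exp(C\ell^{-2N-1}).
\]
Here $C$ may depend on $u,\tilde u,T,x_0$, but not on $\ell$. The vectors $\mu_\pm=\mu(\psi^\ell_\pm(0,\cdot))$ are the same for $u$ and $\tilde u$. For real $\tau$ with $\tau_1\le|\tau|<c_0/\ell$, identities \eqref{eq:p} and \eqref{eq:Delta} give
\begin{align*}
Q(\tau)&=(p\cdot\mu_-)(\tilde p\cdot\mu_+)-(p\cdot\mu_+)(\tilde p\cdot\mu_-)=\det(p,\tilde p)\det(\mu_-,\mu_+),\\
\ell\,W(\tau)&=\Delta\det(\mu_-,\mu_+),
\end{align*}
where $p,\tilde p,\Delta$ are evaluated at $\ell\tau$. Hence $Q=E_\ell W$ for these $\tau$, where
\[
E_\ell(\tau)=\ell\,\frac{\det(p,\tilde p)}{\Delta}(\ell\tau)
\]
is holomorphic in the disc $|\tau|<c_0/\ell$.

By \eqref{eq:asymp}, $W(\tau)\ne0$ for large real $\tau$. So for small $\ell$ the functions $E_\ell$ all agree on a real interval, and they are restrictions of one entire function $E$. Taking $\ell$ comparable to $1/|\tau|$, we obtain
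\[
|E(\tau)|\le C\exp\big(C|\tau|^{2N+1}\big),\qquad\tau\in\C.
\]
The identity $Q=EW$ holds for all real $\tau$ with $|\tau|\ge\tau_1$. By analytic continuation it holds on both components of $\Omega$.

\smallskip
\noindent{\bf Step 3: Conclusion.}
By \eqref{eq:asymp}, $E(\tau)\to0$ as $\tau\to\infty$ in $\Omega$. In particular $E$ is bounded on $\{|\real\tau|\ge2\delta|\tau|\}$. The Phragm\'en--Lindel\"of principle \cite[\S5.61]{Ti} states that an entire function of order at most $m$ which is bounded on the sides of a sector of opening less than $\pi/m$ is bounded in that sector. By the choice of $\delta$ it applies to the two remaining sectors. So $E$ is bounded, and $E\equiv0$ by Liouville's theorem.

Thus $Q(\tau)=0$ for real $\tau\ge\tau_1$. Since $x_0$ was arbitrary, at time $T$ we have
\[
\Theta_\tau-\Theta_{-\tau}=\tilde\Theta_\tau-\tilde\Theta_{-\tau}\quad\text{on }\R,
\qquad\text{hence}\qquad w_\tau-w_{-\tau}=\tilde w_\tau-\tilde w_{-\tau}.
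\]
By Lemma \ref{lem:miura}(ii), $\tau(w_\tau-w_{-\tau})\to u(T)$ in distributions as $\tau\to\infty$, and likewise for $\tilde u$. Therefore $u(T)=\tilde u(T)$. \qed

\end{document}
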